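\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,float,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main-thm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{connot}{Notation and Conventions}

\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Tb}{\mathcal{T}^{\mathsf{b}}}
\newcommand{\Tc}{\mathcal{T}^{\mathsf{c}}}
\newcommand{\fa}{\pitchfork}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
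\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Product}{\mathsf{Prod}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\broad}{\mathsf{broad}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\gd}{\mathsf{gl.dim}}
\DeclareMathOperator{\Findim}{\mathsf{Fin.dim}}

\begin{document}

\title{Homological properties of triangulated categories: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostas, Psaroudakis and Vit\'oria defined finite global dimension, gorensteinness, injective generation and finite finitistic dimension for compactly generated triangulated categories. They also proved implications between these properties, one of them under a hypothesis of noetherian type. We show, directly from the definitions and without that hypothesis, that each of the four properties implies the next. In addition, we give an elementary proof of their description of the bounded projective and bounded injective objects in the presence of a bounded compact silting object.
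\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction and Main Results}

A finite-dimensional algebra can be homologically well behaved to different degrees. It may have finite global dimension, it may be Gorenstein, its injective modules may generate the derived category, or it may just have finite finitistic dimension. Each of these conditions implies the following one, and each can be expressed through subcategories of the derived category. One may therefore ask how much of this hierarchy survives in other triangulated categories, and how much of it is formal.

Let us recall the work that leads to a precise form of this question.
\begin{itemize}[leftmargin=6mm]
\item In \cite{koenig, rickard_morita}, bounded complexes, and bounded complexes of projectives, are recognised inside the derived category of a ring by the vanishing of morphisms to distant shifts. A similar condition is used in \cite{orlov}.
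\item In \cite{rickard}, Rickard proves that injective generation forces a finite-dimensional algebra to have finite finitistic dimension, and he characterises the latter property by an orthogonality condition.
\item In \cite{KPV}, Kostas, Psaroudakis and Vit\'oria turn such descriptions into definitions. To any compactly generated triangulated category $\T$ they attach subcategories $\T^+$, $\Tb$, $\Tb_p$ and $\Tb_i$ (see Definition~\ref{subcategories}), and with them the properties in the table below.
\end{itemize}

\begin{table}[H]
\caption{The four properties of \cite[Definition 4.2]{KPV}}
\centering
\begin{tabular}{cc}
\hline Property & Condition \\ \hline
$\gd\T<\infty$ & $\Tb_p=\Tb$ \\
$\T$ Gorenstein & $\Tb_p=\Tb_i$ \\
$\T$ generated by injectives & $\Loc(\Tb_i)=\T$ \\
$\Findim\T<\infty$ & $(\Tb_i)^\perp\cap\T^+=\{0\}$
\end{tabular}
\end{table}

The theorem displayed in the introduction of \cite{KPV}, namely \cite[Theorem 4.6]{KPV}, says that the first property implies the second, that the second implies the third and the fourth, and that the third implies the fourth \emph{provided that}
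\begin{equation}\label{N}\tag{N}
\Tb_i=\broad_\Sigma(S)\ \text{ for some set of objects } S.
\end{equation}
We prove the following stronger statement (see Theorem~\ref{main}).

\begin{main-thm}
For every compactly generated triangulated category $\T$ we have
\[
\gd\T<\infty\ \Longrightarrow\ \T\text{ Gorenstein}\ \Longrightarrow\ \T\text{ generated by injectives}\ \Longrightarrow\ \Findim\T<\infty.
\]
\end{main-thm}

The argument in \cite{KPV} is brief, and our simplification concerns what it rests on. There, the last implication is obtained from a torsion pair, whose existence is Neeman's theorem on t-structures generated by arbitrary sets of objects \cite[Theorem 2.3]{neeman_t}. This is why \eqref{N} is assumed, and why Gorenstein categories need a separate argument. We use instead that the objects with no morphisms to any shift of a given object form a localising subcategory. This observation is standard, and it is used for algebras in \cite{rickard}. It removes Neeman's theorem, the hypothesis \eqref{N} and the separate argument all at once. For the first implication we replace the appeal to \cite[Lemma 3.2]{KPV} by two inclusions that are visible in the definitions. The middle implication is proved as in \cite{KPV}. The only result quoted in the whole proof is the equality $\Loc(\Tc)=\T$. Example~\ref{example} shows that dropping \eqref{N} covers new categories.

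We also simplify the proof of \cite[Theorem 3.13]{KPV}, which makes the table explicit for rings and for connective dg algebras with bounded cohomology. Its central assertion is that
\[
\Tb_p=\thick(\Add M)\qquad\text{and}\qquad \Tb_i=\thick(\Product M^\ast)
\]
for any bounded compact silting object $M$. The original proof takes a co-t-structure on $\T$ from \cite{AMV}, restricts it, proves boundedness by filtering with objects of the heart, and concludes with a theorem of \cite{MSSS} on bounded co-t-structures. A later treatment by Yang \cite[Section 3]{yang}, which builds on \cite{CCZ, minamoto}, goes through numerical projective and injective dimensions and computes the lengths of resolutions as well. Our proof of the full statement (Theorem~\ref{silting}) takes one resolution and tests it against the product of its own syzygies. The co-t-structures are then a by-product.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:faraway} fixes the language and states the facts that we quote. In Section~\ref{sec:subcategories} we recall the distinguished subcategories and compute them in the presence of a silting object. Section~\ref{sec:properties} contains the Main Theorem and the example. The proof of the Main Theorem is independent of the results of Section~\ref{sec:subcategories}, and it can be read immediately after Definition~\ref{subcategories}.

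\begin{connot}
Subcategories are full and closed under isomorphisms. We write $x^{(I)}$ and $x^I$ for the coproduct and the product of copies of $x$ indexed by a set $I$, and $\Add x$ and $\Product x$ for the classes of summands of such objects. A triangulated subcategory is \textbf{thick} if it is closed under summands and \textbf{localising} if it is closed under coproducts. The smallest ones containing a class $\X$ are $\thick(\X)$ and $\Loc(\X)$. The smallest thick subcategory that contains $\X$ and is closed under $x\mapsto x^{(I)}$ (respectively, $x\mapsto x^I$) for all $I$ is $\broad_\Sigma(\X)$ (respectively, $\broad_\Pi(\X)$). We put
\[
\X^\perp=\{y:\Hom(\X,y)=0\},\quad {}^\perp\X=\{y:\Hom(y,\X)=0\},\quad x^{\perp_{>0}}=\{y:\Hom(x,y[n])=0\text{ for }n>0\},
\]
and we define $x^{\perp_{\leq 0}}$ and $x^{\perp_{\neq 0}}$ likewise. The class $\X\ast\Y$ consists of the middle terms $t$ of triangles $x\to t\to y\to x[1]$ with $x$ in $\X$ and $y$ in $\Y$. For an abelian group $A$ we set $A^\vee=\Hom_{\mathbb Z}(A,\mathbb Q/\mathbb Z)$, which is zero only if $A$ is.
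\end{connot}

\section{Far-Away Orthogonality}\label{sec:faraway}

Nothing in this section is new. We first state the results we quote, and then recall the orthogonality relation of \cite{KPV}.

\subsection{Compactly generated triangulated categories}
Let $\T$ be a triangulated category with coproducts. We denote by $\Tc$ the subcategory of \textbf{compact} objects, i.e.~of those $c$ such that $\Hom_\T(c,-)$ preserves coproducts. Assume that $\T$ is \textbf{compactly generated}, which means that $\Tc$ is essentially small and $(\Tc)^\perp=\{0\}$. Then the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite[Theorem 2.1]{neeman_brown} Let $\mathcal G$ be a set of compact objects such that no $y\neq 0$ satisfies $\Hom_\T(\mathcal G,y[n])=0$ for all $n$. Then $\Loc(\mathcal G)=\T$ and $\thick(\mathcal G)=\Tc$. In particular, $\Loc(\Tc)=\T$.
\item\label{F2} \cite[Theorem 3.1]{neeman_brown} Every cohomological functor $\T^{\op}\to\mathsf{Ab}$ that takes coproducts in $\T$ to products is representable.
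\end{enumerate}
By \ref{F2}, the category $\T$ has products, and each compact object $c$ has a \textbf{Brown--Comenetz dual} $c^\ast$, with natural isomorphisms
\begin{equation}\label{BC}
\Hom_\T(y,c^\ast[n])\cong\Hom_\T(c,y[-n])^\vee.
\end{equation}

\begin{defn}
A \textbf{torsion pair} in a triangulated category $\Ss$ consists of subcategories $\U$ and $\V$, closed under summands, with $\Hom_\Ss(\U,\V)=0$ and $\U\ast\V=\Ss$. It is a \textbf{t-structure} if $\V[-1]\subseteq\V$ and a \textbf{co-t-structure} if $\V[1]\subseteq\V$. It is \textbf{bounded} if every object lies both in a shift of $\U$ and in a shift of $\V$.
\end{defn}

In a torsion pair we have $\U={}^\perp\V$ and $\V=\U^\perp$, because a triangle containing a zero morphism splits. The category $\Ss^{\op}$ is triangulated with shift $[-1]$, and $(\U,\V)$ is a bounded co-t-structure in $\Ss^{\op}$ exactly when $(\V,\U)$ is one in $\Ss$. By the \textbf{restriction} of a pair $(\U,\V)$ to a thick subcategory $\K$ we mean $(\U\cap\K,\V\cap\K)$.

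\subsection{Far-away orthogonals}
For objects $x$ and $y$ of a triangulated category we write
\[
x\fa y\quad\text{if}\quad \Hom(x,y[n])=0\text{ for all but finitely many integers }n.
\]
The \textbf{far-away orthogonals} of a class $\X$ are
\[
\X^\fa=\{y: x\fa y\text{ for all }x\in\X\}\qquad\text{and}\qquad{}^\fa\X=\{y: y\fa x\text{ for all }x\in\X\}.
\]
Both operations reverse inclusions. Long exact sequences show that both produce thick subcategories, and so $\thick(\X)^\fa=\X^\fa$. Moreover, $\X^\fa$ is closed under $y\mapsto y^I$ and ${}^\fa\X$ is closed under $y\mapsto y^{(I)}$. A triple of subcategories is a \textbf{far-away triple} if any two consecutive terms $\X,\Y$ satisfy $\X^\fa=\Y$ and $\X={}^\fa\Y$.

\section{Distinguished Subcategories}\label{sec:subcategories}

From now on, $\T$ denotes a compactly generated triangulated category.

\begin{defn}[{\cite[Definition 3.1]{KPV}}]\label{subcategories}
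We consider the following subcategories of $\T$:
\begin{itemize}
\item the \textbf{bounded below} objects $\T^+\coloneqq\{y:\text{for each }c\in\Tc,\ \Hom_\T(c,y[n])=0\text{ for }n\ll0\}$;
\item the \textbf{bounded} objects $\Tb\coloneqq(\Tc)^\fa$;
\item the \textbf{bounded projective} objects $\Tb_p\coloneqq{}^\fa(\Tb)$;
\item the \textbf{bounded injective} objects $\Tb_i\coloneqq(\Tb)^\fa$.
\end{itemize}
\end{defn}

The next observation is taken from \cite[Lemma 3.2]{KPV}, and we repeat its proof to stay self-contained.

\begin{lem}\label{triple}
We have $\Tc\subseteq\Tb_p$ and $(\Tc)^\ast\subseteq\Tb_i$, and $(\Tb_p,\Tb,\Tb_i)$ is a far-away triple.
\end{lem}
\begin{proof}
By \eqref{BC}, the conditions $c\fa y$ and $y\fa c^\ast$ are equivalent. Hence $\Tb=(\Tc)^\fa={}^\fa((\Tc)^\ast)$, which gives the two inclusions. They yield $\Tb\subseteq(\Tb_p)^\fa\subseteq(\Tc)^\fa=\Tb$ and $\Tb\subseteq{}^\fa(\Tb_i)\subseteq{}^\fa((\Tc)^\ast)=\Tb$.
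\end{proof}

\subsection{The product of the syzygies}
The following proposition assumes neither compactness nor generation, so it can be applied to $\T$ and to $\T^{\op}$. Its proof combines two known devices. One is an Adams resolution, as in \cite{christensen} or, for dg modules, \cite{minamoto}. The other is to test a complex against all of its syzygies at once, as is done over rings (see the proof of \cite[Proposition 3.3]{KPV}, which follows \cite{koenig, rickard_morita}). They fit together because the syzygies in the resolution have their cohomology in one fixed interval.

\begin{prop}\label{syzygies}
Let $G$ be an object of a triangulated category $\Ss$ with products and coproducts, and write $H^n(y)=\Hom_\Ss(G,y[n])$. Suppose that there is $a\geq0$ such that $H^n(G^{(I)})=0$ for all sets $I$ and all $n\notin[-a,0]$. Put
\[
\B=G^\fa,\qquad \K=\B\cap{}^\fa\B,\qquad \V=G^{\perp_{>0}}.
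\]
Then $\K=\thick(\Add G)$, and $({}^\perp\V,\V)$ restricts to a bounded co-t-structure in $\K$.
\end{prop}
\begin{proof}
The object $G^{(I)}$ lies in $\B$ by assumption, and in ${}^\fa\B$ because $\Hom_\Ss(G^{(I)},y[n])\cong H^n(y)^I$. As $\K$ is thick, it contains $\thick(\Add G)$.

Let $x$ be in $\K$. Since $x$ lies in $\B$, we can choose $s\geq1$ and then $b\geq a$ so that $x_0=x[s]$ satisfies $H^n(x_0)=0$ for $n\notin[-b,0]$. Define inductively triangles
\[
x_{j+1}\longrightarrow g_j\longrightarrow x_j\longrightarrow x_{j+1}[1],
\]
where $g_j=G^{(H^0(x_j))}\to x_j$ is the canonical morphism, which is surjective on $H^0$. The exact sequences
\[
H^{n-1}(g_j)\longrightarrow H^{n-1}(x_j)\longrightarrow H^n(x_{j+1})\longrightarrow H^n(g_j)
\]
show, by induction on $j$, that $H^n(x_j)=0$ for all $j$ and all $n\notin[-b,0]$. Indeed, for such $n$ the last term vanishes. The second term vanishes too unless $n=1$, and in that case the first map is surjective. It follows that $\prod_j x_j$ lies in $\B$. Since $x_0$ lies in ${}^\fa\B$ and each $x_m$ is a summand of this product, we get
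\begin{equation}\label{vanishing}
\Hom_\Ss(x_0,x_m[m])=0\quad\text{for }m\gg0.
\end{equation}

For $m\geq1$, the octahedral axiom places the composite $x_0\to x_1[1]\to\cdots\to x_m[m]$ in a triangle
\begin{equation}\label{tower}
w_m\longrightarrow x_0\longrightarrow x_m[m]\longrightarrow w_m[1],\qquad w_m\in \{g_0\}\ast\{g_1[1]\}\ast\cdots\ast\{g_{m-1}[m-1]\}.
\end{equation}
Thus $w_m$ lies in $\thick(\Add G)$. It also lies in $({}^\perp\V)[m]$, because $\Hom_\Ss(G[j],\V[m])=0$ for $j<m$.

Take first $m\gg0$. By \eqref{vanishing}, $x_0$ is a summand of $w_m$. Hence $x$ lies in $\thick(\Add G)$, which proves the first assertion, and $x$ lies in a shift of ${}^\perp\V$ as well as in $\V[-s]$. Take now $m=s$. Shifting \eqref{tower} by $-s$ exhibits $x$ as an object of $\{w_s[-s]\}\ast\{x_s\}$. Here $w_s[-s]$ lies in ${}^\perp\V\cap\K$, and therefore $x_s$ lies in $\V\cap\K$. As $\V$ and ${}^\perp\V$ are closed under summands and $\V[1]\subseteq\V$, the second assertion follows.
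\end{proof}

\subsection{Example: categories with a compact silting object}
An object $M$ of $\T$ is \textbf{silting} if $(M^{\perp_{>0}},M^{\perp_{\leq0}})$ is a t-structure. Its heart is $\mathcal H_M=M^{\perp_{\neq0}}$. For compact $M$, the co-t-structures associated with $M$ and with $M^\ast$ are the pairs $({}^\perp\V,\V)$ and $(\W,\W^\perp)$, where
\[
\V=M^{\perp_{>0}}\qquad\text{and}\qquad\W=\{y:\Hom_\T(y,M^\ast[n])=0\text{ for }n>0\}.
\]
We do not need to know that these two pairs are torsion pairs in $\T$. We can now recover \cite[Theorem 3.13]{KPV}.

\begin{thm}\label{silting}
Let $M$ be a compact silting object of $\T$ with $M\fa M$. The terms of the far-away triple $(\Tb_p,\Tb,\Tb_i)$ are
\[
\Tb_p=\thick(\Add M)=\broad_\Sigma(\Tc),\qquad \Tb=\thick(\mathcal H_M),\qquad \Tb_i=\thick(\Product M^\ast)=\broad_\Pi((\Tc)^\ast).
\]
The pairs $({}^\perp\V,\V)$ and $(\W,\W^\perp)$ restrict to bounded co-t-structures in $\Tb_p$ and $\Tb_i$, respectively, and $(M^{\perp_{>0}},M^{\perp_{\leq0}})$ restricts to a bounded t-structure in $\Tb$.
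\end{thm}
\begin{proof}
Write $H^n(y)=\Hom_\T(M,y[n])$. The two halves of a t-structure meet in zero, so \ref{F1} gives $\Tc=\thick(M)$. Together with \eqref{BC}, this shows that $\Tb=M^\fa={}^\fa(M^\ast)$. Since $M$ lies in ${}^\perp(M^{\perp_{\leq0}})=M^{\perp_{>0}}$ and $M\fa M$, there is $a\geq0$ with $H^n(M)=0$ for $n\notin[-a,0]$. For these $n$, compactness and \eqref{BC} give
\[
\Hom_\T(M,M^{(I)}[n])\cong H^n(M)^{(I)}=0,\qquad \Hom_\T((M^\ast)^I,M^\ast[n])\cong\big((H^n(M)^\vee)^I\big)^\vee=0.
\]
In particular $M$ and $M^\ast$ are bounded, whence $\Tb_i\subseteq M^\fa=\Tb$ and $\Tb_p\subseteq{}^\fa(M^\ast)=\Tb$.

We may thus apply Proposition~\ref{syzygies} to $M$ in $\T$, where $\B=\Tb$ and $\K=\Tb_p$, and to $M^\ast$ in $\T^{\op}$, where $\B=\Tb$ and $\K=\Tb_i$. This gives both co-t-structures, as well as the equalities in
\[
\Tb_p=\thick(\Add M)\subseteq\broad_\Sigma(\Tc)\subseteq\Tb_p,\qquad \Tb_i=\thick(\Product M^\ast)\subseteq\broad_\Pi((\Tc)^\ast)\subseteq\Tb_i.
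\]
In each chain the last inclusion holds by Lemma~\ref{triple} and the closure properties of far-away orthogonals.

Finally, let $y$ be bounded and let $u\to y\to v\to u[1]$ be its triangle for the t-structure. Then $H^n(u)\cong H^n(y)$ for $n\leq0$ and $H^n(v)\cong H^n(y)$ for $n>0$, while the other groups $H^n(u)$ and $H^n(v)$ vanish. So the t-structure restricts to $\Tb$, and it is bounded there because $\Tb=M^\fa$. Truncating shifts of $y$ in this way, and using induction on the number of non-zero groups $H^n(y)$, we get $\Tb\subseteq\thick(\mathcal H_M)$. The other inclusion is clear.
\end{proof}

For a ring $R$ and $M=R$ in $\mathsf D(R)$, the object $M^\ast$ is the injective cogenerator $R^\vee$. In this case $\Tb_p$ and $\Tb_i$ consist, up to isomorphism, of the bounded complexes of projective and of injective modules.

\section{Homological properties for triangulated categories}\label{sec:properties}

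We now turn to the four properties from the introduction.

\begin{defn}[{\cite[Definition 4.2]{KPV}}]
The category $\T$
\begin{enumerate}[label=(\roman*)]
\item has \textbf{finite global dimension}, written $\gd\T<\infty$, if $\Tb_p=\Tb$;
\item is \textbf{Gorenstein} if $\Tb_p=\Tb_i$;
\item is \textbf{generated by injectives} if $\Loc(\Tb_i)=\T$;
\item has \textbf{finite finitistic dimension}, written $\Findim\T<\infty$, if $(\Tb_i)^\perp\cap\T^+=\{0\}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
For every compactly generated triangulated category $\T$ we have
\[
\gd\T<\infty\ \Longrightarrow\ \T\text{ Gorenstein}\ \Longrightarrow\ \T\text{ generated by injectives}\ \Longrightarrow\ \Findim\T<\infty.
\]
\end{thm}
\begin{proof}
By definition, $c\fa y$ whenever $c$ is compact and $y$ is bounded. Thus $\Tc\subseteq\Tb_p$.
\begin{itemize}[leftmargin=*]
\item Suppose that $\Tb_p=\Tb$. Then $x\fa y$ for all bounded $x$ and $y$, which says that $\Tb\subseteq\Tb_i$. Also $\Tc\subseteq\Tb$, and so $\Tb_i=(\Tb)^\fa\subseteq(\Tc)^\fa=\Tb$. Hence $\Tb_i=\Tb=\Tb_p$.
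\item Suppose that $\Tb_p=\Tb_i$. Then $\Loc(\Tb_i)$ contains $\Loc(\Tc)$, which is $\T$ by \ref{F1}.
\item Suppose that $\Loc(\Tb_i)=\T$, and let $y$ lie in $(\Tb_i)^\perp$. The objects $x$ with $\Hom_\T(x[n],y)=0$ for all $n$ form a localising subcategory. It contains $\Tb_i$, since $\Tb_i$ is closed under shifts, and therefore it contains $y$. Hence $\mathsf{id}_y=0$, i.e.~$y=0$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
In \cite{KPV}, finite global dimension is also expressed by the equality $\Tb=\Tb_i$. The two forms agree. One direction was seen in the proof above. Conversely, if $\Tb=\Tb_i$, then $\Tb_p={}^\fa(\Tb_i)=\Tb$ by Lemma~\ref{triple}.
\end{rem}

\begin{rem}
Compactness entered the proof of Theorem~\ref{main} only through the equality $\Loc(\Tc)=\T$. The theorem therefore holds in any triangulated category with coproducts, if $\Tc$ is replaced in Definition~\ref{subcategories} by any class $\mathcal C$ with $\Loc(\mathcal C)=\T$.
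\end{rem}

We finish with a category that is generated by injectives, is not Gorenstein and does not satisfy \eqref{N}. Theorem~\ref{main} shows that it has finite finitistic dimension, while none of the implications of \cite[Theorem 4.6]{KPV} applies to it.

\begin{exmp}\label{example}
Let $k$ be a field, let $J=k^{(\mathbb N)}$, and let $R=k\oplus J$ be the commutative $k$-algebra with $J^2=0$. In $\T=\mathsf D(R)$ we have $\Tc=\thick(R)$, so $\Tb$ consists of the complexes with bounded cohomology. The injective module $E=\Hom_k(R,k)$ lies in $\Tb_i$, because $\Hom_\T(y,E[n])\cong\Hom_k(H^{-n}(y),k)$.
\begin{itemize}[leftmargin=*]
\item \emph{$\T$ is generated by injectives.} We borrow the splicing argument of \cite[Proposition 5.2]{kershaw_rickard}. The $k$-dual of $0\to J\to R\to k\to0$ is an exact sequence $0\to k\to E\to F\to0$, where $F\cong k^{(\kappa)}$ for an infinite cardinal $\kappa$. The coproduct of $\kappa$ copies of it has the form $0\to F\to E^{(\kappa)}\to F\to0$. By splicing, $F$ is quasi-isomorphic to a complex $\cdots\to E^{(\kappa)}\to E^{(\kappa)}\to0$. This complex is the homotopy colimit of its bounded brutal truncations, so it lies in $\Loc(E)$. Localising subcategories are closed under summands, and therefore $\Loc(E)$ contains $k$, then $J$, and then $R$. Thus $\Loc(E)=\T$.
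\item \emph{Neither $R$ nor $E^{(\mathbb N)}$ lies in $\Tb_i$.} For any module $N$ and $n\geq1$ we have
\[
\Ext^{n+1}_R(k,N)\cong\Ext^n_R(J,N)\cong\Ext^n_R(k,N)^{\mathbb N}.
\]
So $N$ is not in $\Tb_i$ as soon as $\Ext^1_R(k,N)\neq0$, i.e.~as soon as some homomorphism $J\to N$ does not extend to $R$. For $N=R$, take a non-scalar linear endomorphism of $J$; it does not extend, since elements of $R$ act on $J$ by scalars. For $N=E^{(\mathbb N)}$, take the inclusion $J=k^{(\mathbb N)}\subseteq E^{(\mathbb N)}$; it does not extend, since a cyclic submodule is contained in a finite subsum.
\end{itemize}
As $R$ lies in $\Tb_p$, the category $\T$ is not Gorenstein. As $\Tb_i$ contains $E$ but not $E^{(\mathbb N)}$, it is not of the form $\broad_\Sigma(S)$.
\end{exmp}

\end{document}
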